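# Optimal Erlang Bounds for Service Systems with Affinity Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study load balancing when each job has its own selection of fast, primary servers. Cardinaels, Borst and van Leeuwaarden showed that such a system performs at least as well as random assignment, whose queue length tail decays at the ratio $\rho$, the load. We prove that when ties are spread over at least $k$ servers, $\rho$ can be replaced by the Erlang delay probability $C(k,\rho)$, at every queue level and for every topology. The resulting bound on the mean queue length is optimal within a factor $1+1/\sqrt k$ for all $k$ and $\rho$. For the affinity-scheduling policy in large systems, we show that the secondary servers additionally reduce the load, and we determine the worst-case heavy-traffic constant within the same factor.

**Keywords** load balancing, Erlang formula, stochastic coupling, fluid limit, network topology

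## 1 Introduction

This paper asks how much a choice among several servers is worth when nothing is known about the way the choices of different jobs overlap. In the supermarket model the servers are exchangeable, and joining the shortest of a few sampled queues gives a doubly exponential queue length tail [12, 15]. Data locality and geography destroy this symmetry. Each job then has a selection of primary servers, and the other servers process it slowly or not at all.

Cardinaels, Borst and van Leeuwaarden [3] introduced a general model of this kind. Their main result, Theorem 3.1, dominates the jobs at primary servers by a system with random assignment (RA). It covers every topology, but gives the same guarantee for selections of one server as for selections of a thousand. Their stronger results concern dense graphs, and for regular graphs on $N$ servers they require degree at least $N/2$.

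The Join-the-Shortest-Queue (JSQ) policy under such constraints has been studied from several directions. Its stability region is known [4, 6]. Mukherjee et al. [13] and Weng et al. [16] prove asymptotic optimality on well-connected graphs. Budhiraja et al. [2] and Rutten and Mukherjee [14] obtain mean-field limits for power-of-$d$ policies as the degrees diverge. For bounded degrees, Goldsztajn and Ferragut [8] show that the tail decays no faster than geometrically. We know of no earlier upper bound, valid for every topology and system size, whose decay ratio improves with the selection size.

We prove such a bound. Let $q_i$ be the mean stationary fraction of servers with at least $i$ primary jobs, and let $L=\sum_{i\ge1}q_i$. If ties are spread over at least $k$ servers at load $\rho$, then under JSQ

$$q_i\le \rho\, C(k,\rho)^{i-1},\qquad L\le \frac{\rho}{1-C(k,\rho)} .$$

For $k=1$ these are the RA values. In general the mean waiting time is at least $\sqrt k$ times smaller than under RA.

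One might expect the worst topology to consist of disjoint groups of $k$ servers, which gain a factor $k$ in heavy traffic [5]. This is false. We construct systems with $L$ arbitrarily close to $\rho/(1-\rho C(k,\rho))$, so the guaranteed gain in heavy traffic is asymptotic to $\sqrt{\pi k/2}$.

The upper bounds persist when jobs are redirected to secondary servers by any rule. The policy of [3] also uses secondary jobs to break ties, and we treat it by a fluid-limit argument. For large $N$, its queues are either absent or distributed as under JSQ at a reduced load.

Our upper bound uses a potential with one term per selection, combined with Chebyshev's sum inequality. Huang et al. [9] use this combination for balls-into-bins problems without departures, and Bahmani and Kapralov [1] obtained a related sharp bound for online matching in regular graphs. Here the potential must also account for departures and unbounded queues, and must relate each queue level to the next.

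Section 2 describes the model. Section 3 presents the Erlang bound and its optimality, and Section 4 treats the affinity-scheduling policy in large systems. The proofs are in Section 5, and Section 6 lists what remains open.

## 2 Model description

There are $N$ servers and a family $\mathcal S$ of nonempty server selections. Jobs with primary selection $S$ arrive as a Poisson process of rate $\lambda_S$. A job placed in $S$ is of type I and needs an exponential service time of rate $1$. A job placed elsewhere is of type II and has rate $\mu\in(0,1)$. Type I jobs have preemptive priority.

Let $X_n$ be the number of type I jobs at server $n$, and let $\overline Q_i=\#\{n:X_n\ge i\}$. In stationarity we write $q_i=\mathbb E\overline Q_i/N$ and $L=\sum_{i\ge1}q_i$. We also set $\Delta=\max_n\sum_{S\ni n}\lambda_S$.

Each selection carries weights $p_{Sn}\ge0$ with $\sum_{n\in S}p_{Sn}=1$. A tie within $S$ is broken with probabilities proportional to these weights, or uniformly if all tied servers have weight zero. For an integer $k\ge1$ and $\rho\in(0,1)$, we speak of a *$(k,\rho)$-system* if

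$$p_{Sn}\le \frac1k\quad\text{and}\quad \rho_n:=\sum_{S\ni n}\lambda_Sp_{Sn}\le\rho\qquad\text{for all }S,n. \tag{1}$$

The system is *balanced* if $\rho_n=\rho$ for all $n$. With uniform weights, the first condition says that $|S|\ge k$. For $k=1$, the smallest $\rho$ attainable by a choice of weights is the load $\lambda_0$ of [3].

We consider three policies.

1. *JSQ.* Each job joins a primary server with the fewest type I jobs, with ties broken by the weights.
2. *JSQ with redirection.* The dispatcher follows JSQ, but may send any job to a secondary server instead.
3. *Affinity scheduling* [3]. The dispatcher picks a primary server with the fewest type I jobs. Ties go first to servers without a type II job, and are then broken by the weights. If the chosen server is busy and some secondary server is idle, the job goes to a random idle secondary server instead. No server ever holds two type II jobs.

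## 3 Erlang bounds and their optimality

Define $a_0=0$ and

$$\rho a_b=\frac bk(1+a_{b-1}),\qquad 1\le b\le k. \tag{2}$$

Then $a_b=\sum_{j=1}^b\frac{b!}{(b-j)!}(k\rho)^{-j}$, which increases with $b$. The Erlang loss and delay probabilities for $k$ servers and offered traffic $k\rho$ are

$$B=\frac1{1+a_k},\qquad C=C(k,\rho)=\frac1{1+(1-\rho)a_k}.$$

These definitions give

$$\frac\rho C=1+(1-\rho)a_{k-1},\qquad \rho C=\frac{\rho B}{1-\rho+\rho B},\qquad \frac{1-\rho C}{1-C}=1+\frac1{a_k}. \tag{3}$$

Let $t_j=\prod_{l=0}^{j-1}(1-l/k)$ and $\tau_k=\sum_{j\ge1}t_j$. This is Ramanujan's $Q$-function, and $\tau_k\sim\sqrt{\pi k/2}$ [10]. Since $jt_j=k(t_j-t_{j+1})$ and $t_{i+j-1}\le t_it_j$, we have $k=\sum_j jt_j=\sum_{i,j\ge1}t_{i+j-1}\le\tau_k^2$. Hence

$$a_k=\sum_{j\ge1}t_j\rho^{-j}\ge\frac{\sqrt k}{\rho},\qquad \lim_{\rho\uparrow1}a_k=\tau_k. \tag{4}$$

### 3.1 General model

The upper bound rests on a drift inequality that holds in every state.

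**Lemma 3.1** *(Erlang potential).* Let $\mathcal G$ be the generator of a $(k,\rho)$-system under JSQ. For every $h\ge1$ there is a function $F\ge0$ with bounded increments such that

$$\mathcal GF\le\rho\,\overline Q_h-\frac\rho C\,\overline Q_{h+1}.$$

**Theorem 3.1** *(Erlang bound).* Every $(k,\rho)$-system is stable under JSQ, and $q_{i+1}\le Cq_i$ for all $i\ge1$. Consequently, with $W$ the stationary waiting time,

$$q_i\le\rho C^{i-1},\qquad L\le\frac{\rho}{1-C},\qquad \mathbb EW\le\frac C{1-C}\le\frac1{\sqrt k}\cdot\frac{\rho}{1-\rho}.$$

Under JSQ with redirection, an initially empty system can be coupled with the stationary JSQ process $X^*$ so that $X_n(t)\le X_n^*(t)$ for all $n$ and $t$. In particular, $\mathbb E\overline Q_i(t)\le N\rho C^{i-1}$ at all times.

For fixed $\rho$, Stirling's formula gives $C\sim(\rho e^{1-\rho})^k/((1-\rho)\sqrt{2\pi k})$. The decay ratio is therefore exponentially small in $k$.

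**Remark 3.1.** The RA bound of [3] does not depend on how ties are broken, but an improvement must. Let $r=\lceil4/\rho\rceil$ and $k=rm$, and split a set $K$ of $k$ servers into $r$ parts of size $m$. Let $K$ be a selection of rate $k\rho/2$. Give each part a further stream of rate $k\rho/2$, whose selections consist of that part and $k-m$ servers sampled from a common pool of $r(k-m)/2$ other servers. With uniform weights this is a balanced $(k,\rho)$-system.

Now let ties always favor $K$ instead. The parts then dominate independent $m$-server loss systems with offered traffic at least $2m$, each of which is full with probability at least $1/2$. So $q_2\ge\rho2^{-r}/(r+1)$ for every $m$, whereas $C\to0$ as $m\to\infty$.

### 3.2 Optimality

The next result shows that the ratio $C$ cannot be lowered below $\rho C$.

**Theorem 3.2** *(Optimality).* For all $k$, $\rho$, $H\ge1$ and $\varepsilon>0$, there is a balanced $(k,\rho)$-system that satisfies, under JSQ,

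$$q_i\ge\rho(\rho C)^{i-1}-\varepsilon,\qquad 1\le i\le H.$$

Hence the supremum $L^*(k,\rho)$ of $L$ over all $(k,\rho)$-systems under JSQ satisfies

$$\frac\rho{1-\rho C}\le L^*(k,\rho)\le\frac\rho{1-C}.$$

By (3) and (4), the two sides differ by a factor of at most $1+1/\sqrt k$. The extremal systems give weight zero to some primary servers. Up to an absolute constant, this feature is unnecessary.

**Theorem 3.3** *(Optimality with uniform ties).* There is an absolute constant $c>0$ such that, for all $k$ and $\rho$, some balanced $(k,\rho)$-system with uniform weights has $L\ge c\rho/(1-C)$ under JSQ.

### 3.3 Graph model

In the graph model, each closed neighborhood of a graph is a selection with rate $\lambda<1$. A $d$-regular graph with uniform weights is a balanced $(d+1,\lambda)$-system. Theorem 3.1 thus gives

$$q_i\le\lambda\,C(d+1,\lambda)^{i-1}$$

for every $d$-regular graph, with no assumption on density, expansion or connectivity.

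## 4 Fluid limit and reduced load

We now turn to affinity scheduling. Fix $k$, $\rho$ and $\mu$. A sequence of $(k,\rho)$-systems is *locally bounded* if $N\to\infty$ while $\Delta$ stays bounded. Regular graphs of fixed degree are an example. Put

$$\tilde\rho=\frac{(\rho-\mu)^+}{1-\mu},\qquad \tilde C=C(k,\tilde\rho),$$

with the convention $C(k,0)=0$. This reduced load appears in [3] in a fixed point of the fully symmetric model. It turns out to govern the stationary behavior on every locally bounded topology.

**Theorem 4.1** *(Reduced load).* Consider a locally bounded sequence under affinity scheduling, with $N^{-1}\sum_S\lambda_S\to\lambda$. Let $\theta=(\lambda-\mu)/((1-\mu)\lambda)$ if $\lambda>\mu$, and $\theta=0$ otherwise. Let $\tilde q_i$ refer to the same systems under JSQ with arrival rates $\theta\lambda_S$. Then every subsequence has a further subsequence along which, for some $\omega\in[0,1]$,

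$$q_i-\omega\tilde q_i\to0\qquad\text{for all } i\ge2.$$

Consequently, every locally bounded sequence satisfies

$$\limsup q_i\le\tilde\rho\,\tilde C^{\,i-1}\quad(i\ge2),\qquad \limsup L\le\rho+\frac{\tilde\rho\,\tilde C}{1-\tilde C}. \tag{5}$$

Let $L^{\rm aff}(k,\rho,\mu)$ be the supremum of $\limsup L$ over all locally bounded sequences under affinity scheduling. The RA bound gives $(1-\rho)L^{\rm aff}\le\rho$.

**Theorem 4.2** *(Worst case in heavy traffic).* For all $k$ and $\mu$,

$$\frac{1-\mu}{\tau_k+1}\le\liminf_{\rho\uparrow1}(1-\rho)L^{\rm aff}\le\limsup_{\rho\uparrow1}(1-\rho)L^{\rm aff}\le\frac{1-\mu}{\tau_k}.$$

Both sides are asymptotic to $(1-\mu)\sqrt{2/(\pi k)}$ as $k\to\infty$.

## 5 Proofs

### 5.1 Proof of Lemma 3.1: Erlang potential

Put $a=a_{k-1}$, $c_{-1}=0$ and $c_b=a_{\min(b,k-1)}$ for $b\ge0$. Let $V$ be the convex piecewise linear function with $V(0)=0$ and slope $c_b$ on $[b,b+1]$. For a state $x$, define

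$$\xi_S=k\sum_{n\in S:\,x_n\ge h}p_{Sn}\in[0,k],\qquad F(x)=\frac1k\sum_S\lambda_SV(\xi_S)+(1+a)\sum_n(x_n-h)^+ .$$

Adding one job increases $F$ by an amount in $[0,1+a]$.

Let $f$ and $g$ be the piecewise linear interpolations of $f(b)=c_b$ and $g(b)=bc_{b-1}$. Then $f(z)=V(z+1)-V(z)$ is nondecreasing, and

$$\rho f(z)-\frac{g(z)}k\le\frac zk,\qquad 0\le z\le k. \tag{6}$$

It suffices to check (6) at the integers. For $z\le k-1$ it is an equality by (2), and at $z=k$ the left side equals $(\rho-1)a\le0$.

*Departures.* We first show that if numbers $w_n\in[0,1]$ have sum $z$, then

$$\sum_n\bigl[V(z)-V(z-w_n)\bigr]\ge g(z). \tag{7}$$

Write $z=b+s$ with $b$ an integer and $0\le s<1$. The $n$th term equals $c_{b-1}w_n+(c_b-c_{b-1})\min(w_n,s)$. Moreover, $\sum_n\min(w_n,s)\ge(b+1)s$. This is clear if at least $b+1$ of the $w_n$ exceed $s$. Otherwise it follows from $\sum_n(w_n-s)^+\le b(1-s)$. So the sum in (7) is at least $(1-s)bc_{b-1}+s(b+1)c_b=g(z)$.

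For $x_n\ge h$, let

$$d_n=\frac1k\sum_{S\ni n}\lambda_S\bigl[V(\xi_S)-V(\xi_S-kp_{Sn})\bigr]\le\rho a .$$

A departure from $n$ lowers $F$ by $d_n$ if $x_n=h$, and by $1+a$ if $x_n>h$. Apply (7) with $w_n=kp_{Sn}$, and then (3). The departures contribute

$$-\sum_{n:\,x_n\ge h}d_n-\sum_{n:\,x_n>h}(1+a-d_n)\le-\frac1k\sum_S\lambda_Sg(\xi_S)-\frac\rho C\,\overline Q_{h+1}. \tag{8}$$

*Arrivals.* Consider a selection $S$ with $\xi_S<k$. Its job joins a server with fewer than $h$ jobs, so $F$ changes only if $\min_Sx=h-1$. In that case the tied servers are exactly those with $x_n<h$, and server $n$ is chosen with probability $p_{Sn}/(1-\xi_S/k)$. By convexity and (1), the increase in $F$ is then at most $\sum_{T\ni n}\lambda_Tp_{Tn}f(\xi_T)$. These selections therefore contribute at most

$$\sum_{n:\,x_n<h}\Bigl(\sum_S\frac{\lambda_Sp_{Sn}}{1-\xi_S/k}\Bigr)\Bigl(\sum_S\lambda_Sp_{Sn}f(\xi_S)\Bigr).$$

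The inner sums run over the selections with $p_{Sn}>0$, all of which have $\xi_S<k$.

Both $1/(1-z/k)$ and $f(z)$ are nondecreasing in $z$, and the measure $S\mapsto\lambda_Sp_{Sn}$ has mass at most $\rho$. By Chebyshev's sum inequality, the last display is at most

$$\rho\sum_{n:\,x_n<h}\sum_S\frac{\lambda_Sp_{Sn}f(\xi_S)}{1-\xi_S/k}=\rho\sum_{S:\,\xi_S<k}\lambda_Sf(\xi_S)\le\sum_{S:\,\xi_S<k}\lambda_S\frac{g(\xi_S)+\xi_S}k,$$

where the last step uses (6). A selection with $\xi_S=k$ contributes at most $\lambda_S(1+a)=\lambda_S(g(k)+k)/k$.

Adding (8), we obtain

$$\mathcal GF\le\frac1k\sum_S\lambda_S\xi_S-\frac\rho C\,\overline Q_{h+1}.$$

The first term equals $\sum_{n:\,x_n\ge h}\rho_n\le\rho\overline Q_h$. ∎

### 5.2 Proof of Theorem 3.1: Erlang bound

Under both JSQ and affinity scheduling, a type I job joins a queue of length $\min_Sx\le\sum_np_{Sn}x_n$. So $\sum_nx_n^2$ has drift at most $2N-2(1-\rho)\sum_nx_n$. The empty state is always reachable. The Foster–Lyapunov criterion thus gives a unique stationary law, with $L<\infty$.

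We will repeatedly use the following level-crossing identity:

$$\text{type I jobs join server $n$ while } X_n=i \text{ at stationary rate }\mathbb P(X_n=i+1). \tag{9}$$

Summing (9) gives $Nq_{i+1}\le\sum_S\lambda_S\mathbb P(\min_SX\ge i)\le\rho Nq_i$. Hence $q_i\le\rho^i$ under both policies.

Under JSQ, the function $F$ of Lemma 3.1 is integrable and the jump rates are bounded, so $\mathbb E\,\mathcal GF=0$. This gives $q_{h+1}\le Cq_h$. By Little's law, $\mathbb EW=\sum_{i\ge2}q_i/q_1\le C/(1-C)$. The latter equals $1/((1-\rho)a_k)$, and (4) applies.

For the coupling, give each server a Poisson process of *ticks* of rate $1$. A tick removes a type I job if one is present. Give each arrival a *mark*, consisting of its selection $S$ and a random order on $S$. The order is that of independent exponential clocks with rates $p_{Sn}$, followed by the zero-weight servers in uniformly random order. The job joins the first shortest queue in this order, which realizes the prescribed tie-breaking.

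Each tick and each mark acts on $x$ by a coordinatewise monotone map. For ticks this is clear. For marks, suppose that $x\le y$ and that the job joins a server $n$ in state $x$ with $x_n=y_n$. Then $n$ is also shortest in $y$, and every shortest queue of $y$ in $S$ is shortest in $x$. So the job joins $n$ in state $y$ too.

Redirection merely omits some arrivals from the lower system, so it preserves the order. ∎

These maps send two states that differ by one job to ordered states that differ by at most one job. They are therefore nonexpansive in the $\ell^1$ norm. This yields a concentration property that all remaining proofs use. The idea of approximating stationarity by a monotonically coupled empty system is taken from [14].

**Lemma 5.1** *(Concentration).* In a stationary JSQ system, let $Z$ count the servers in a fixed set that have at least $h$ jobs. Then $\mathbb E|Z-\mathbb EZ|\le c(h,\Delta,\rho)N^{2/3}$.

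*Proof.* Drive a stationary copy and an initially empty copy by the same ticks and marks. Let $D_h(t)$ be the expected number of servers at which exactly one copy has at least $h$ jobs. A tick at a server counted by $D_1$ lowers the $\ell^1$ distance by one. Hence $\int_0^\infty D_1\le NL\le N/(1-\rho)$.

Consider a server counted by $D_h(t)$. With probability at least $e^{-\Delta-1}/(h-1)!$, it has exactly $h-1$ ticks in the next time unit and belongs to no selection arriving in the copy where its queue is shorter. Therefore

$$D_h(t)\le e^{\Delta+1}(h-1)!\,D_1(t+1). \tag{10}$$

It follows that $D_h(t)=O(N^{2/3})$ for some $t\le N^{1/3}$.

Let $Z'$ be the count in the initially empty copy at this time $t$. It is a function of a Poisson process of events with total intensity at most $2Nt$, and inserting one event changes it by at most $1$. The Poincaré inequality [11, Theorem 18.7] bounds the variance of a square-integrable Poisson functional by the integral, against the intensity, of its mean squared change under insertion of one point. So $\operatorname{Var}Z'\le2Nt$, and $\mathbb E|Z-\mathbb EZ|\le2D_h(t)+\sqrt{2Nt}$. ∎

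### 5.3 Proof of Theorem 3.2: optimality

We build a cascade of loss systems, in which the overflow of each layer keeps all later layers one level higher.

*Construction.* Fix a rational $\gamma\in(0,\rho C)$. Take nested server sets $U_1\supset\dots\supset U_{H+1}$ with $|U_j|=\gamma^{j-1}N$, and put $U_{H+2}=\emptyset$. Split each layer $A_j=U_j\setminus U_{j+1}$ into blocks of size $k$.

Each block $K\subset A_j$ has its own stream of rate $k\rho$. The selection of a job in this stream is $K\cup R$, where $R$ is a uniform $\ell$-subset of $U_{j+1}$, or is empty if $j=H+1$. The weights are $1/k$ on $K$ and $0$ on $R$. This is a balanced $(k,\rho)$-system with $\Delta\le k+H\ell/\gamma$.

Let $\ell\to\infty$, and let $N$ grow so fast that the errors in Lemma 5.1 are $o(N)$ for all $h\le H$. Let $y_h$ be the mean stationary fraction of servers in $U_{h+1}$ that have fewer than $h$ jobs.

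*The later layers fill up.* We show by induction that $y_h\to0$ for $0\le h\le H$. Clearly $y_0=0$. Suppose that $y_{h-1}\to0$, while $y_h$ stays bounded away from zero along a subsequence.

Consider a block $K\subset A_h$. By symmetry and the induction hypothesis,

$$\mathbb P(\min\nolimits_KX\le h-2)\le ky_{h-1}/(1-\gamma)\to0. \tag{11}$$

By Lemma 5.1, the sample $R$ contains a server with fewer than $h$ jobs with probability tending to $1$. So, apart from a rate $o(1)$, the jobs of this stream that stay in $K$ raise a queue from $h-1$ to $h$.

Flag a server when this happens, and remove the flag at its next tick. A flagged server has at least $h$ jobs and cannot be flagged again. The number of flags in $K$ is at most $k$, increases only at arrivals of the stream, and each flag disappears at rate $1$. It is thus dominated by the occupancy of an Erlang loss system, whose mean is $k\rho(1-B)$. So flags are created at rate at most $k\rho(1-B)$.

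Each block of $A_h$ therefore sends jobs into $U_{h+1}$ at rate at least $k\rho B-o(1)$. All jobs of the blocks in $U_{h+1}$ remain in $U_{h+1}$. Stability then requires

$$\rho B|A_h|+\rho|U_{h+1}|\le|U_{h+1}|+o(N).$$

This gives $\rho B(1-\gamma)\le(1-\rho)\gamma$. By (3) this means $\gamma\ge\rho C$, a contradiction.

*The tail.* By (9), $Nq_h$ is the rate of jobs that join a queue of length at least $h-1$. The streams of the blocks in $U_h$ have total rate $\rho|U_h|$. Their jobs join a shorter queue in $A_h$ at rate $o(N)$, by (11). They join a shorter queue in $U_{h+1}$ at rate at most $y_h|U_{h+1}|=o(N)$, by (9). Hence $q_h\ge\rho\gamma^{h-1}-o(1)$.

Letting $\gamma\uparrow\rho C$ proves the first claim. Summing over $h$ and letting $H\to\infty$ proves the second. ∎

### 5.4 Proof of Theorem 3.3: optimality with uniform ties

Put $\varepsilon=1-\rho$. By (4), it suffices to achieve $L\ge c\rho(1+1/(\varepsilon\sqrt k))$. Let $\eta=e^{-72}$, and fix a power $\alpha$ of $1/2$ with $\eta\log(4/\alpha)\ge600$.

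We may increase $k$ by a bounded factor. So assume that $k$ is a power of $4$ and is sufficiently large in terms of $\alpha$. Every balanced system has $L\ge\rho$, so we may also assume $\varepsilon\sqrt k\le1$.

*Construction.* Let

$$R=\log_2(8k),\qquad H=\lfloor1/(\varepsilon\sqrt k)\rfloor,\qquad J=HR,\qquad \beta_r=2^{3-r}/\sqrt k\quad(0\le r\le R).$$

Note that $\beta_R=k^{-3/2}$. For $0\le j\le J$ and $r=j\bmod R$, define the integers

$$T_j=\max(k\beta_r,4/\alpha)\le8\sqrt k,\qquad k_j=T_j/\beta_r\ge k .$$

Take layers $A_0,\dots,A_J$, and write $U_j=A_j\cup\dots\cup A_J$. For $j<J$, let $|A_j|=\gamma_j|U_{j+1}|$ with a fixed rational $\gamma_j\in[\varepsilon T_j/\alpha,\,2\varepsilon T_j/\alpha]$. Split $A_j$ into blocks of size $k_j$. We let $N\to\infty$ with all these parameters fixed, so $\Delta$ stays bounded.

For $j<J$, *link jobs* of layer $j$ arrive at total rate $\varepsilon|U_{j+1}|/\alpha$. Such a job selects $(1-\alpha)k_j$ uniformly chosen servers from a uniformly chosen block of $A_j$. It adds $\alpha k_j$ uniformly chosen servers from all of $A_{j+1}$.

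For $n\in A_j$, the link jobs of layer $j$ contribute at most $1/T_j$ to $\rho_n$. Those of layer $j-1$ contribute $\varepsilon|U_j|/|A_j|\le\varepsilon+1/T_j$. We make each block a selection of rate $k_j\sigma_j$, with $\sigma_j$ chosen so that $\rho_n=\rho$. Then

$$\sigma_j\ge1-2\varepsilon-2/T_j\ge\tfrac12,\qquad \sigma_j^{2T_j}\ge e^{-8\varepsilon T_j-8}\ge\eta. \tag{12}$$

Let $\phi_j$ be the stationary fraction of the link jobs of layer $j$ that join $A_{j+1}$. The selections contained in $U_{j+1}$ have total rate $(1-2\varepsilon)|U_{j+1}|$. Stability therefore forces

$$\phi_j\le2\alpha. \tag{13}$$

*Estimates for one block.* Let $y_j(h)=\mathbb P(X_n<h)$ for $n\in A_j$, and let $K$ be a block of $A_j$. Comparing its own stream with (9) gives $\sigma_j\mathbb P(\min_KX\le h-2)\le y_j(h)$ and $\sigma_j\mathbb P(\min_KX\ge h)\le1-y_j(h+1)$. Hence

$$\mathbb P(\min\nolimits_KX\le h-2)\le2y_j(h),\qquad y_j(h+1)\le1-\sigma_j+k_jy_j(h). \tag{14}$$

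The deficit $D=\sum_{n\in K}(h-X_n)^+$ moves by unit steps. It increases at rate at most $k_j$, and when positive it decreases at rate at least $k_j\sigma_j$. Thus

$$\mathbb P(D=l)\ge\sigma_j\,\mathbb P(D=l+1),\qquad l\ge0. \tag{15}$$

*Halving step.* Let $j<J$ and $r=j\bmod R$. We claim that, for large $N$,

$$y_j(h)\le\beta_r\quad\Longrightarrow\quad y_{j+1}(h)\le\beta_{r+1}. \tag{16}$$

Write $T=T_j$. By (14), the block $K$ has a queue shorter than $h-1$ with probability at most $16/\sqrt k\le\alpha$. Outside this event, $D$ is the number of queues in $K$ shorter than $h$, and that number has mean at most $T$. Markov's inequality gives $\mathbb P(D<2T)\ge1/4$.

By (12) and (15), $\mathbb P(D=l)\ge\eta\,\mathbb P(D=l')$ whenever $l\le l'<2T$. Therefore

$$\mathbb P(D<s)\ge\frac{\eta s}{8T},\qquad 1\le s\le2T. \tag{17}$$

Suppose that $y_{j+1}(h)>\beta_r/2$. Let $Z$ count the servers with fewer than $h$ jobs that a link job samples from $A_{j+1}$. Given the state, $Z$ is hypergeometric and independent of the block chosen. By Lemma 5.1, with probability tending to $1$ its conditional mean $z$ is at least $z_0=\alpha T/4\ge1$.

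If the chosen block has no queue shorter than $h-1$, the job joins $A_{j+1}$ with probability at least $Z/(Z+D)$, read as $0$ when $Z=0$. Since $\operatorname{Var}Z\le z$, the Cauchy–Schwarz inequality gives, conditionally on the state and the block,

$$\mathbb E\frac Z{Z+D}\ge\frac{z^2}{\mathbb E[Z(Z+D)]}\ge\frac z{1+z+D}.$$

So $\phi_j\ge\mathbb E[z_0/(1+z_0+D)]-\alpha-o(1)$. By (17),

$$\mathbb E\frac{z_0}{1+z_0+D}=\sum_{s\ge1}\frac{z_0\,\mathbb P(D<s)}{(z_0+s)(z_0+s+1)}\ge\frac{\eta z_0}{48T}\sum_{s=z_0}^{2T}\frac1s\ge\frac{\eta\alpha}{192}\log\frac4\alpha>3.1\,\alpha.$$

This contradicts (13) for large $N$, which proves (16).

*Iteration.* If $R$ divides $j$, then $k_j=k$ and $T_j=8\sqrt k$. For such $j$, (12) and (14) show that $y_j(h)\le\beta_R$ implies $y_j(h+1)\le4/\sqrt k\le\beta_0$. Start from $y_0(0)=0$, and alternate this implication with $R$ applications of (16). This yields $y_J(H+1)\le\beta_0\le1/2$.

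Finally,

$$\frac N{|A_J|}=\prod_{j<J}(1+\gamma_j)\le\exp\Bigl(\frac{2\varepsilon H}\alpha\bigl(16\sqrt k+4R/\alpha\bigr)\Bigr)\le e^{34/\alpha}.$$

Hence $L\ge\frac12e^{-34/\alpha}(H+1)\ge\frac12e^{-34/\alpha}/(\varepsilon\sqrt k)$. ∎

### 5.5 Proof of Theorem 4.1: reduced load

*Step 1: fluid limit.* Run each system in stationarity for $t\in\mathbb R$. We use the following quantities.

- $z_{ij}$ is the fraction of servers with $i$ type I jobs and $j$ type II jobs.
- $\bar q_i=\overline Q_i/N$, and $b_i=\sum_{l\ge i}z_{l0}$.
- $Nu$ is the number of jobs not in service.
- $v=\bar q_1-z_{10}$ is the fraction of servers with at least two jobs.
- $Nr$ is the rate at which servers become idle, so $r=z_{10}+\mu z_{01}$.
- $N\alpha_i$ is the rate of type I arrivals to servers in configuration $(i,0)$.

Each of $z_{ij},\bar q_i,b_i,u$ has bounded mean and makes jumps of size at most $1/N$ at rate at most $2N$. Each is therefore a uniformly Lipschitz process plus a vanishing martingale. The time integrals of $\alpha_i$ and of $\mathbf 1\{z_{00}=0\}$ are also uniformly Lipschitz.

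Along a subsequence, all these processes converge jointly in law, locally uniformly, to a stationary Lipschitz limit. The bound $q_i\le\rho^i$ ensures that the identities among them persist. We keep the same notation in the limit, and write $m$ for the derivative of the limit of $\int\mathbf 1\{z_{00}=0\}$. For almost every $t$,

$$\dot z_{00}=r-\lambda(1-m),\qquad \dot u=\lambda m-v,\qquad \dot b_i=\alpha_{i-1}-z_{i0}\quad(i\ge1). \tag{18}$$

Moreover, $0\le\alpha_i\le\Delta z_{i0}$, and $m=0$ when $z_{00}>0$.

*Step 2: two phases.* We show that almost surely $z_{00}\equiv0$ or $u\equiv0$. We use the fact that a stationary process that is monotone on a shift-invariant event is almost surely constant there.

Put $\psi=\mu+(1-\mu)b_1$. Then $r\le\psi$ always. When $z_{00}=0$, we also have $r+v=\mu+(1-\mu)\bar q_1\ge\psi$.

The set $\mathcal A=\{z_{00}=0,\ \psi<\lambda\}$ is absorbing. Indeed, as long as $\psi<\lambda$, we have $\dot z_{00}<0$ whenever $z_{00}>0$. So $z_{00}$ stays at zero. Then $\alpha_0=0$, and $\psi$ cannot increase. By stationarity, a path lies in $\mathcal A$ either always or never. In the first case $z_{00}\equiv0$.

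In the second case, $\dot u=\lambda-r-v\le\lambda-\psi\le0$ almost everywhere on $\{z_{00}=0\}$, because $\dot z_{00}=0$ almost everywhere there. On $\{z_{00}>0\}$ we have $\dot u=-v$. So $u$ is nonincreasing, and hence constant. If the constant is positive, then $v>0$ almost everywhere, which again forces $z_{00}\equiv0$.

Let $\mathcal Q=\{z_{00}\equiv0\}$ and $\omega=\mathbb P(\mathcal Q)$. Outside $\mathcal Q$ we have $\bar q_2\le u\equiv0$. On $\mathcal Q$ we have $\alpha_0=0$, so $b_1$ is constant and $z_{10}\equiv0$. Then $\alpha_1=0$, and by induction $z_{i0}\equiv0$ for all $i$. Thus, on $\mathcal Q$,

$$b_0\equiv0,\qquad \lambda m=\lambda-\mu+\mu\bar q_1,\qquad \dot u=\lambda-\mu-(1-\mu)\bar q_1. \tag{19}$$

If $\lambda\le\mu$, then (19) and stationarity give $\bar q_1\equiv0$ on $\mathcal Q$. Hence $q_i\to0$ for $i\ge2$, as claimed.

Assume from now on that $\lambda>\mu$. Then $\{b_0=0\}\subset\mathcal A$, so $\mathcal Q=\{b_0(0)=0\}$ almost surely. In the $N$th system, let $\mathcal Q_N=\{b_0(0)\le\varepsilon_N\}$. Here $\varepsilon_N\downarrow0$ so slowly that $\mathbf 1_{\mathcal Q_N}$ converges to $\mathbf 1_{\mathcal Q}$ jointly with the processes above. Write $\mathbb E'[\,\cdot\,]=\mathbb E[\,\cdot\,\mathbf 1_{\mathcal Q_N}]$.

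*Step 3: coupling with JSQ.* Let $Y$ be the stationary JSQ process with rates $\theta\lambda_S$. Let it start independently of the affinity system, whose type I vector is $X$. The two systems share their ticks.

Fix an integer $T\ge2$, put $\delta=1/T$, and cut $[0,T)$ into intervals of length $\delta$. For each interval, draw a fresh i.i.d. list of marks. The process $Y$ reads this list in order for its arrivals. The affinity system reads the same list in order for those arrivals that find no idle server, and uses independent marks otherwise. Both systems then have the correct laws. Let $M_j^X$ and $M_j^Y$ be the numbers of marks read in the $j$th interval.

Suppose that every server in an arriving selection has a type II job. Then the arrival acts on $X$ as under JSQ if no server is idle, and leaves $X$ unchanged otherwise. All other arrivals occur at rate at most $\Delta Nb_0$. By (19), their number has $\mathbb E'$-mean $o(N)$.

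A tick at $n$ commutes with a mark unless $n$ belongs to its selection. If it does, swapping the two changes the resulting state by at most $4$ in $\ell^1$. In each system, the mean number of such pairs per interval is at most $\Delta N\delta^2$. At this cost, we may apply all ticks of an interval before its marks.

Let $d_j=\mathbb E'\|X(j\delta)-Y(j\delta)\|_1/N$. Let $s_h(t)$ be the $\mathbb E'$-mean fraction of servers at which exactly one of $X(t)$ and $Y(t)$ is at least $h$. Ticks and common marks are nonexpansive, and a tick at a server counted by $s_1$ lowers the distance by one. Hence

$$d_{j+1}\le d_j-(1-e^{-\delta})s_1(j\delta)+\frac{\mathbb E'|M_j^X-M_j^Y|}N+8\Delta\delta^2+o(1). \tag{20}$$

On $\mathcal Q$, the limit of $(M_j^X-M_j^Y)/N$ is the integral of $\lambda m-\theta\lambda$ over the interval. By (19), this integrand equals $\mu(\bar q_1-\theta\lambda)$. By Lemma 5.1, the busy fraction in $Y$ tends to $\theta\lambda$. Since $\bar q_1$ is Lipschitz,

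$$\mathbb E'|M_j^X-M_j^Y|/N\le\mu\delta\,s_1(j\delta)+O(\delta^2)+o(1).$$

Insert this in (20), sum over the $T^2$ intervals, and use $d_0\le2/(1-\rho)$. This gives

$$\limsup_N\ (1-\mu)\,\delta\sum_{j<T^2}s_1(j\delta)=O(1),$$

uniformly in $T$. The argument for (10) also applies to $s_h$ at the grid points. So the average of $s_h$ over the grid points in $[0,T-1)$ has upper limit $O(1/T)$.

At each grid point, the $\mathbb E'$-mean of $\overline Q_h/N$ in $X$ tends to $\mathbb E[\bar q_h(0)\mathbf 1_{\mathcal Q}]$. In $Y$ it equals $\mathbb P(\mathcal Q_N)\tilde q_h$. These two means differ by at most $s_h$. Letting $T\to\infty$ gives $\omega\tilde q_h\to\mathbb E[\bar q_h(0)\mathbf 1_{\mathcal Q}]$. For $h\ge2$ the right side is $\lim q_h$, which proves the first claim.

Finally, $\lambda\le\rho$ implies $\theta\rho\le\tilde\rho$. Theorem 3.1 therefore gives $\tilde q_i\le\tilde\rho\,\tilde C^{\,i-1}$. For a general locally bounded sequence, pass to subsequences along which $N^{-1}\sum_S\lambda_S$ converges. Together with $q_i\le\rho^i$, this yields (5). ∎

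### 5.6 Proof of Theorem 4.2: worst case in heavy traffic

The upper bound follows from (4), (5) and $1-\tilde\rho=(1-\rho)/(1-\mu)$.

For the lower bound, let $\rho$ be close to $1$. By Theorem 3.2 there is a balanced $(k,\tilde\rho)$-system with $L\ge\tilde\rho/(1-\tilde\rho\tilde C)-1$ under JSQ. Multiply its arrival rates by $\rho/\tilde\rho$ and take many disjoint copies. Add disjoint blocks of $k$ servers, each a selection of rate $k\rho$, that make up a limiting fraction $\zeta=\sqrt{1-\rho}$ of all servers. This is a locally bounded sequence with $\lambda=\rho$ and $\theta=\tilde\rho/\rho$.

We show that $\omega=1$. Jobs of the added blocks find an idle primary server at rate at most $kNz_{00}$. Hence, in the limit, $\alpha_0\le\rho(1-\zeta)+kz_{00}$.

Suppose that $\{u\equiv0\}$ has positive probability. On this event $v=m=0$ and $z_{00}+z_{10}+z_{01}=1$. Taking conditional means in (18) gives $\rho=\mathbb Ez_{10}+\mu\mathbb Ez_{01}$ and $\mathbb Ez_{10}=\mathbb E\alpha_0$. It follows that $1-\rho=\mathbb Ez_{00}+(1-\mu)\mathbb Ez_{01}$, and

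$$\rho\zeta\le k\,\mathbb Ez_{00}+\mu\,\mathbb Ez_{01}\le\Bigl(k+\frac1{1-\mu}\Bigr)(1-\rho).$$

This is impossible for $\rho$ close to $1$. So $\omega=1$, and Theorem 4.1 gives

$$L^{\rm aff}\ge(1-\zeta)\Bigl(\frac{\tilde\rho}{1-\tilde\rho\tilde C}-2\Bigr).$$

By (3) and (4), $(1-\tilde\rho\tilde C)/(1-\tilde\rho)\to1+\tau_k$ as $\rho\uparrow1$. This proves the lower bound. ∎

## 6 Conclusion and outlook

Spreading ties over $k$ servers improves the decay ratio of the random-assignment bound from $\rho$ to $C(k,\rho)$ on every topology. The resulting bound on the mean queue length is optimal within a factor $1+1/\sqrt k$. In large locally bounded systems, affinity scheduling obeys the same tail bound at the reduced load $\tilde\rho$.

Three questions remain open. First, we have not closed the gap between the ratios $\rho C$ and $C$. Second, our extremal systems use unequal weights or unequal selection sizes, so for regular graphs with uniform ties the worst-case heavy-traffic constant under JSQ is only placed between $1/k$ and $1/\tau_k$. Third, our bound for the tie-breaking rule of [3] is asymptotic in $N$, and we do not know whether Theorem 3.1 holds for that rule in every finite system. Bounds for individual servers would also be of interest, since skewed networks can saturate a few of them [7].
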